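\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}
\def\D{\partial}\def\eps{\varepsilon}
\def\e{\mathrm e}\def\dd{\,\mathrm d}
\def\id{\mathrm{Id}}\def\re{\mathrm{Re}\,}\def\im{\mathrm{Im}\,}
\def\Hess{\mathrm{Hess}\,}\def\loc{\mathrm{loc}}

\title{An elementary count of the small eigenvalues of the
linear relaxation Boltzmann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Robbe's theorem on the small eigenvalues and the
resolvent of the linear relaxation Boltzmann operator at low temperature.
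A virial inequality and Rellich's theorem replace both the hypocoercive
estimates and the spectral theory of the Witten Laplacian.
\end{abstract}

\section{Introduction}

At low temperature, a particle in a potential with several wells stays in
each well for a very long time. In spectral terms, each well should
contribute one very small eigenvalue to the generator of the evolution.
Robbe \cite{Ro} proved this for the linear relaxation Boltzmann equation
\[
\D_tf+v\cdot\D_xf-\D_xV\cdot\D_vf=\Big(\int_{\R^d}f\dd v\Big)\mu_h-f,
\qquad \mu_h(v)=(2\pi h)^{-d/2}\e^{-|v|^2/2h},
\]
where $x,v\in\R^d$ and $h>0$ is the temperature. We give a simpler proof of
his result under the same assumption.

\begin{hyp}\label{hypV}
$V\in C^\infty(\R^d,\R)$ is a Morse function, and $n_0$ is the number of its
local minima. Its derivatives of order at least two are bounded, $|\D_xV|$ has
a positive lower bound outside a compact set, and $\e^{-V/h}\in L^1$ for $h$
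in an interval $]0,h_1[$, to which $h$ is restricted from now on.
\end{hyp}

The substitution $f=(\e^{-V/h}\mu_h)^{1/2}u$ turns the equation into
$h\D_tu+P_hu=0$, with
\[
P_h=v\cdot h\D_x-\D_xV\cdot h\D_v+h(\id-\Pi_h).
\]
Here $\Pi_h$ is the orthogonal projection of $L^2(\R^{2d})$ onto
$\{\rho\,\mu_h^{1/2}:\rho\in L^2(\R^d_x)\}$, and $P_h$ has its maximal domain.

\begin{Th}[Robbe]\label{main}
Under Hypothesis \ref{hypV}, $0$ is an algebraically simple eigenvalue of
$P_h$, and there are $h_0,\delta,\alpha>0$ such that the following holds for
$0<h\le h_0$.
\begin{enumerate}[i)]
\item The spectrum of $P_h$ in $B(0,\delta h)$ consists of exactly $n_0$
eigenvalues, counted with algebraic multiplicity. They are real and
semisimple, and lie in $[0,h\e^{-\alpha/h}]$.
\item If $h\e^{-\alpha/h}\le|z|\le\delta h$, then
$\|(P_h-z)^{-1}\|\le 2/|z|$. In particular, given $\delta_1\in\,]0,\delta]$,
\[
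\|(P_h-z)^{-1}\|\le\frac{2}{\delta_1h}\qquad
\text{for }\delta_1h\le|z|\le\delta h,
\]
as soon as $\e^{-\alpha/h}\le\delta_1$.
\end{enumerate}
\end{Th}

\begin{rem}
In \cite{Ro}, the requirement that $h$ be small in terms of $\delta_1$ appears
in the proof of Theorem 1.2 but not in its statement. It is necessary when
$n_0\ge2$, since $P_h$ then has a nonzero eigenvalue in $B(0,\delta h)$. When
$n_0=1$ it can be dropped, by the maximum principle for the holomorphic
function $z(P_h-z)^{-1}$.
\end{rem}

The proof in \cite{Ro} has two substantial ingredients. The first is H\'erau's
hypocoercive method \cite{He}: the scalar product is modified by an auxiliary
operator, and this operator and its commutator with the transport are bounded
uniformly in $h$. The second is the description of the low spectrum of the
Witten Laplacian \cite{HeSj,HKN}, which supplies the number $n_0$. The later
proofs for related operators by Normand \cite{No1} and by Delande \cite{De},
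who follows the variant \cite{DMS}, use the same two ingredients. Normand's
sharp asymptotics for $P_h$ \cite{No2} start from Robbe's theorem. At fixed
temperature, the Schur complement method of \cite{BFLS} leaves the scalar
product unchanged, but still requires a Poincar\'e inequality and bounds on
auxiliary operators.

We use neither ingredient. After scaling, one integration by parts shows that
an approximate null vector keeps some mass near the critical points of $V$.
Near each of them its density converges strongly to the exponential of a
quadratic form, up to a constant factor, and this exponential is square
integrable only at a minimum. This gives a lower bound for the operator on
the orthogonal complement of $n_0$ quasimodes. From it we deduce one
inequality, \eqref{key}, which yields the resolvent estimate, the number of
eigenvalues and the positivity needed for their reality. Since we argue by
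contradiction, we obtain no explicit value of $\delta$ or $h_0$.

The scaling, the quasimodes and the idea of working on their orthogonal
complement are taken from \cite{Ro}. The use of velocity reversal is due to
H\'erau, Hitrik and Sj\"ostrand \cite{HHS}. The other tools also have
precedents: escape functions built on $v\cdot\D_xV$ \cite{HSS}, quadratic
approximation at critical points \cite{Si}, contradiction arguments using the
compactness of velocity averages \cite{Gu,HKL}, and control of a density by
the $H^{-1}$ norm of its gradient \cite{AAMN}.

Section \ref{s2} proves part ii) of the theorem, and Section \ref{s3} proves
the rest. Section \ref{s4} is a complement, showing that the return to
equilibrium obtained in \cite{Ro} also follows.

\medskip
\noindent\textbf{Notation:} $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$.
We write $f_n\to0$ in $H^{-1}_\loc$ if $\theta f_n\to0$ in $H^{-1}(\R^d)$ for
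all $\theta\in C_0^\infty(\R^d)$. By Rellich's theorem, this holds whenever
$f_n\to0$ weakly in $L^2(\R^d)$.

\section{Virial inequality and compactness}\label{s2}

The dilation $(x,v)\mapsto\sqrt h\,(x,v)$ makes $P_h$ unitarily equivalent to
$hP$, where
\[
P=X+\id-\Pi,\qquad X=v\cdot\D_x-F(x)\cdot\D_v,\qquad
F(x)=h^{-1/2}(\D_xV)(\sqrt h\,x),
\]
and $\Pi$ is the orthogonal projection onto the functions $\rho(x)m(v)$, with
$m=\mu_1^{1/2}$. The matrix $F'(x)=\Hess V(\sqrt h\,x)$ is bounded in norm by
a constant $K$ independent of $h$. The vector field $X$ is therefore complete.
It is divergence free, so its flow defines a unitary group preserving
$C_0^\infty$, and $X$ is skewadjoint on $D=\{u\in L^2:Xu\in L^2\}$
\cite[Theorem VIII.10]{RS}. With $Ju(x,v)=u(x,-v)$, we have
\begin{gather}
P^*=-X+\id-\Pi=JPJ,\label{adj}\\
\re(Pu,u)=\|(\id-\Pi)u\|^2\qquad(u\in D),\label{diss}\\
X(\rho m)=m\,v\cdot(\D_x+F/2)\rho.\label{Xrho}
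\end{gather}

Let $x_1,\dots,x_{n_0}$ be the local minima of $V$. Choose $r,c>0$ so that the
balls $B(x_j,2r)$ are disjoint and $V(x)-V(x_j)\ge2c|x-x_j|^2$ on $B(x_j,2r)$.
Take $\chi\in C_0^\infty(B(0,2r))$ equal to $1$ on $B(0,r)$, and define
$\phi_j$ by
\begin{equation}\label{phi}
\phi_j\big(x_j/\sqrt h+y\big)
=\chi(\sqrt h\,y)\,\e^{-(V(x_j+\sqrt h\,y)-V(x_j))/2h}.
\end{equation}
The right side is $O(\e^{-c|y|^2})$ uniformly in $h$, so dominated
convergence gives
\begin{equation}\label{philim}
\phi_j\big(x_j/\sqrt h+y\big)\longrightarrow\e^{-y\cdot\Hess V(x_j)y/4}
\quad\text{in }L^2(\R^d_y)\text{ as }h\to0.
\end{equation}
The functions $\phi_jm$ have disjoint supports and span a space $G\subset D$
of dimension $n_0$. Let $E$ be the orthogonal projection onto $G$.

\begin{lemma}\label{quasi}
There is $\alpha>0$ such that $\|PE\|=\|P^*E\|\le\e^{-2\alpha/h}$ for small
$h$.
\end{lemma}

\begin{proof}
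We have $PE=XE=-P^*E$. The function $(\D_x+F/2)\phi_j$ is given by
\eqref{phi} with $\sqrt h\,\D\chi$ in place of $\chi$. It is
$O(\e^{-c|y|^2})$ and vanishes for $|y|\le r/\sqrt h$, so
$\|X(\phi_jm)\|=O(\e^{-cr^2/2h})$ by \eqref{Xrho}. The $\phi_jm$ are
orthogonal, and their norms are bounded below by \eqref{philim}.
\end{proof}

The main step is to show that $P$ is small in no other direction.

\begin{prop}\label{lower}
There are $A\ge1$ and $h_0>0$ such that $\|u\|\le A\|Pu\|$ for all $h\le h_0$
and $u\in D\cap G^\perp$.
\end{prop}

The following virial inequality handles the region where the force is large.

\begin{lemma}\label{virial}
Let $N=1+|v|^2+|F(x)|^2$. For all $u\in D$,
\[
\|u\|^2\le\|u\|\,\|Xu\|+3(1+K)\iint\frac{1+|v|^2}{N}\,|u|^2\dd x\dd v.
\]
\end{lemma}

\begin{proof}
Put $\psi=v\cdot F/N$, so that $|\psi|\le1/2$. Since $Xv=-F$ and $XF=F'v$,
\[
1+X\psi=\frac{1+|v|^2+v\cdot F'v}{N}
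-\frac{2(v\cdot F)\,F\cdot(F'v-v)}{N^2}.
\]
As $|F|^2\le N$, this gives $|1+X\psi|\le3(1+K)(1+|v|^2)/N$. In particular
$X\psi$ is bounded, so $\psi u\in D$, and skewadjointness gives
$((X\psi)u,u)=-2\re(Xu,\psi u)$. Hence
$\|u\|^2=2\re(Xu,\psi u)+((1+X\psi)u,u)$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Otherwise there are $h=h_n\to0$ and $u_n\in D\cap G^\perp$ with $\|u_n\|=1$
and $Pu_n\to0$. All objects depending on $h$ are now taken at $h_n$. Write
$u_n=\rho_nm+w_n$ with $w_n=(\id-\Pi)u_n$. Then $\|\rho_n\|\le1$ and
$(\rho_n,\phi_j)=0$ for all $j$. By \eqref{diss},
\[
w_n\to0\quad\text{and}\quad Xu_n=Pu_n-w_n\to0\qquad\text{in }L^2.
\]

\emph{Step 1: for each critical point $p$ of $V$,
$\rho_n(p/\sqrt h+\cdot)\to0$ in $L^2_\loc$.}
Translating $V$, we may assume $p=0$. Then $F(x)\to Mx$ locally uniformly,
where $M=\Hess V(0)$. Multiply $X(\rho_nm)=Xu_n-Xw_n$ by $v_km$ and integrate
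in $v$. By \eqref{Xrho} we get, in the sense of distributions,
\begin{multline*}
(\D_{x_k}+F_k/2)\rho_n=\int v_km\,Xu_n\dd v\\
-\D_x\cdot\int v\,v_km\,w_n\dd v-F\cdot\int\D_v(v_km)\,w_n\dd v.
\end{multline*}
The three integrals tend to $0$ in $L^2(\R^d_x)$ by the Cauchy--Schwarz
inequality. Therefore
\begin{equation}\label{moment}
(\D_x+Mx/2)\rho_n\to0\quad\text{in }H^{-1}_\loc.
\end{equation}
Any weak limit point $\rho\in L^2(\R^d)$ of $(\rho_n)$ thus solves
$(\D_x+Mx/2)\rho=0$, and is a multiple of $\gamma=\e^{-x\cdot Mx/4}$. If $M$
is not positive definite, then $\gamma\notin L^2$, so $\rho=0$. If $M$ is
positive definite, then $p$ is one of the $x_j$, and passing to the limit in
$(\rho_n,\phi_j)=0$ with \eqref{philim} gives $(\rho,\gamma)=0$. Again
$\rho=0$.

So $\rho_n\to0$ weakly in $L^2$, hence in $H^{-1}_\loc$. By \eqref{moment},
$\D_x\rho_n\to0$ in $H^{-1}_\loc$ as well. For $\theta\in C_0^\infty$,
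Plancherel's formula now gives
\[
\|\theta\rho_n\|^2
=\|\theta\rho_n\|_{H^{-1}}^2+\|\D_x(\theta\rho_n)\|_{H^{-1}}^2\to0.
\]

\emph{Step 2: the contradiction.}
Apply Lemma \ref{virial} to $u_n$. The weight $(1+|v|^2)/N$ is at most $1$, so
replacing $u_n$ by $\rho_nm$ changes the integral by $o(1)$. Since
$\int(1+|v|^2)m^2\dd v=1+d$, we obtain
\begin{equation}\label{mass}
1\le3(1+K)(1+d)\int\frac{|\rho_n|^2}{1+|F|^2}\dd x+o(1).
\end{equation}
By Hypothesis \ref{hypV}, the critical points are nondegenerate and form a
finite set $Z$, and $|\D_xV(x)|\ge c'\min(1,\mathrm{dist}(x,Z))$ for some
$c'>0$. Fix $R>0$. Once $h\le R^{-2}$, we have $|F|\ge c'R$ outside the balls
$B(p/\sqrt h,R)$, $p\in Z$. By Step 1 these balls contribute $o(1)$ to the
integral in \eqref{mass}, which is therefore at most $(c'R)^{-2}+o(1)$. For
large $R$ this contradicts \eqref{mass}.
\end{proof}

We set $\delta=1/(12A)$, and decrease $h_0$ so that Lemma \ref{quasi} applies
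and $\e^{-\alpha/h}<\delta$ for $h\le h_0$.

\begin{cor}\label{res}
If $h\le h_0$ and $\e^{-\alpha/h}\le|z|\le\delta$, then $z-P$ is invertible
and
\begin{equation}\label{key}
\|z(z-P)^{-1}-E\|\le\tfrac23.
\end{equation}
\end{cor}

\begin{proof}
Let $u\in D$, $f=z^{-1}(z-P)u$ and $\eps=\e^{-2\alpha/h}$. Proposition
\ref{lower}, applied to $u-Eu$, and Lemma \ref{quasi} give
\[
\|u-Eu\|\le A\|Pu\|+A\eps\|u\|,\qquad
\|EPu\|\le\|P^*E\|\,\|u\|\le\eps\|u\|.
\]
Now $u-Ef=(u-Eu)+z^{-1}EPu$ and $Pu=z(u-f)$. Each of $A|z|$, $A\eps$ and
$\eps/|z|$ is at most $1/12$, so
\[
\|u-Ef\|\le\big(A|z|+A\eps+\eps/|z|\big)\big(\|u\|+\|f\|\big)
\le\tfrac14\big(\|u\|+\|f\|\big).
\]
This implies $\|u\|\le\frac53\|f\|$, and then $\|u-Ef\|\le\frac23\|f\|$. The
first bound shows that the closed operator $z-P$ is injective with closed
range. It also applies to $\bar z$, so $(z-P)^*=J(\bar z-P)J$ is injective and
$z-P$ is onto. The second bound is \eqref{key}.
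\end{proof}

In particular $\|(z-P)^{-1}\|\le2/|z|$ on this annulus. After scaling, this is
part ii) of Theorem \ref{main}.

\section{PT-symmetry}\label{s3}

For $h\le h_0$, let $Q=\frac1{2i\pi}\oint_{|z|=\delta}(z-P)^{-1}\dd z$ be the
Riesz projection and $\mathcal H$ its range. Then $\mathcal H\subset D$ is
invariant under $P$, and the spectrum of $P|_{\mathcal H}$ is the part of the
spectrum of $P$ in $B(0,\delta)$ \cite[Theorem III.6.17]{Ka}.

\begin{prop}\label{PT}
The space $\mathcal H$ has dimension $n_0$, and
$(Ju,u)\ge\frac19\|u\|^2$ for $u\in\mathcal H$. The operator
$P|_{\mathcal H}$ is selfadjoint for the scalar product $(J\cdot,\cdot)$.
\end{prop}

\begin{proof}
The projection $Q$ is the mean of $z(z-P)^{-1}$ over the circle $|z|=\delta$,
so \eqref{key} gives $\|Q-E\|\le\frac23$. Thus $E$ is injective on
$\mathcal H$ and $Q$ is injective on $G$, whence $\dim\mathcal H=n_0$.

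Since $J\Pi=\Pi J=\Pi$, every $u\in L^2$ satisfies
\begin{equation}\label{J}
(Ju,u)\ge\|u\|^2-2\|(\id-\Pi)u\|^2.
\end{equation}
As $G$ lies in the range of $\Pi$, for $u\in\mathcal H$ we have
\[
\|(\id-\Pi)u\|\le\|u-Eu\|=\|(Q-E)u\|\le\tfrac23\|u\|,
\]
and the lower bound follows. The last assertion follows from $JP=P^*J$.
\end{proof}

Hence $P|_{\mathcal H}$ is diagonalizable, with $n_0$ real eigenvalues. They
are nonnegative by \eqref{diss} and smaller than $\e^{-\alpha/h}$ by Corollary
\ref{res}. This proves part i).

Finally, for any $h\in\,]0,h_1[$, \eqref{adj}--\eqref{Xrho} show that each of
the equations $Pu=0$ and $P^*u=0$ is equivalent to $u=\rho m$ with
$(\D_x+F/2)\rho=0$. Both kernels are therefore spanned by
$\e^{-V(\sqrt h\,x)/2h}m$, which is in $L^2$. So $\ker P$ is orthogonal to the
range of $P$, and $0$ is algebraically simple. Theorem \ref{main} is proved.

\section{Return to equilibrium}\label{s4}

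The hypocoercive method also controls the resolvent in a half-plane, and
hence the semigroup; see \cite[Section 4]{Ro} and the form of Robbe's theorem
quoted in \cite{No2}. We recover both from velocity reversal. A resolvent
estimate off the real axis for the Langevin generator can be found in
\cite[Section 3]{Su}. We use Wei's version of the Gearhart--Pr\"uss theorem
\cite[Theorem 1.3]{We}: if $B$ is maximal accretive on a Hilbert space and
$\|(B-is)u\|\ge\sigma\|u\|$ for all $s\in\R$ and all $u$ in its domain, then
$\|\e^{-tB}\|\le\e^{\pi/2-\sigma t}$ for $t\ge0$.

\begin{prop}
Let $h\le h_0$. If $\re z\le\delta h/2$ and $|z|\ge\delta h$, then
$\|(P_h-z)^{-1}\|\le3/(\delta h)$. Moreover, for $t\ge0$,
\[
\Big\|\e^{-tP_h}-\sum_\lambda\e^{-t\lambda}Q_\lambda\Big\|
\le9\,\e^{-\delta ht/3},
\]
where $\lambda$ runs over the distinct eigenvalues of $P_h$ in
$B(0,\delta h)$, and their spectral projections satisfy $\|Q_\lambda\|\le5$.
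\end{prop}

\begin{proof}
We work with $P$. Let $\re z\le\delta/2$ and $|z|\ge\delta$. Take $u\in D$
with $\|u\|=1$, and put $\eta=\|(P-z)u\|$. If $\re z\le-\delta/2$, then
$\eta\ge\delta/2$ by \eqref{diss}. Otherwise $|\im z|\ge\delta/2$. Since
$(JPu,u)$ and $(Ju,u)$ are real, $|\im z|\,|(Ju,u)|\le\eta$. With \eqref{J}
and \eqref{diss}, this gives
\[
2\eta/\delta\ge(Ju,u)\ge1-2\re(Pu,u)\ge1-\delta-2\eta.
\]
As $\delta\le1/12$, we have $\eta\ge\delta/3$ in both cases. Invertibility
follows as in Corollary \ref{res}.

The restriction $B$ of $P$ to $\ker Q$ is maximal accretive and has no
spectrum in $|z|\le\delta$. By the maximum principle, its resolvent is bounded
there by $2/\delta$. Wei's theorem thus applies with $\sigma=\delta/3$. Since
$\|Q-E\|\le\frac23$, both $Q$ and $\id-Q$ have norm at most $\frac53$, and so
$\|\e^{-tP}(\id-Q)\|\le9\,\e^{-\delta t/3}$. On $\mathcal H$, the operator $P$
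is diagonalizable and its spectral projections are orthogonal for
$(J\cdot,\cdot)$. This gives the expansion, and also
\[
\|Q_\lambda u\|^2\le9(JQ_\lambda u,Q_\lambda u)\le9(JQu,Qu)\le25\|u\|^2.
\qedhere
\]
\end{proof}

\end{document}
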